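# A TRANSIENCE/RECURRENCE CRITERION FOR NORMALLY REFLECTED BROWNIAN MOTION IN DOMAINS WITH ARBITRARY PROFILE

Claude

*Autonomous unpublished manuscript*

We show that normally reflected Brownian motion in $D=\{(x,z)\in R^{l+m}:|z|<H(|x|)\}$ is recurrent if and only if $\int^\infty s^{1-l}h^{-m}(s)\,ds=\infty$, where $h(|x|)$ is the distance from $(x,0)$ to $\partial D$. No smoothness, growth or oscillation condition is placed on $H$. Pinsky's test, which has $H$ in place of $h$, is shown to hold when the slope of $H$ is bounded on one side, and to fail for profiles whose slope grows arbitrarily slowly. We also give criteria for domains of revolution with finitely connected meridian section and for Gromov hyperbolic domains.

**1. Introduction and statement of results.** Let $D\subsetneq R^d$, $d\ge3$, be an unbounded domain. By normally reflected Brownian motion in $D$ we mean the symmetric diffusion with Dirichlet form $\frac12\int_D|\nabla u|^2$ on $W^{1,2}(D)$. For smooth $D$ this is the usual process. The form is irreducible, so it is either recurrent or transient, and we wish to read the answer from the shape of $D$.

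We begin with the domains

$$
(1.1)\qquad D_H=\{(x,z)\in R^l\times R^m:|z|<H(|x|)\},\qquad l,m\ge1,\quad l+m=d.
$$

The *profile* $H:[0,\infty)\to(0,\infty)$ is locally bounded and lower semicontinuous; the latter just says that $D_H$ is open. Pinsky [16] proved that recurrence in $D_H$ is equivalent to

$$
(1.2)\qquad \int^\infty s^{1-l}H^{-m}(s)\,ds=\infty,
$$

provided that $H\in C^3$, $H'\to0$, $HH''\to0$, $HH'=o(s)$, and the integrals of $(H')^3/H$ and $(H')^2/s$ converge. De Lima [7] carried this over to warped products. Brešar, Mijatović and Wade [4] treated asymptotically normal reflection for $l=1$. Both works use Lyapunov functions and, in the Euclidean case, require $H'\to0$. The question goes back to Grigor'yan [11], Problem 6, and the case of an oscillating profile is recorded as unresolved in [7], Remark 1.

Our first result settles that case. (Curved ambient spaces and non-normal reflection are not considered here.) Define

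$$
(1.3)\qquad h(s)=\min_{t\ge0}\big((t-s)^2+H^2(t)\big)^{1/2}.
$$

Thus $h(|x|)$ is the distance from $(x,0)$ to $\partial D_H$, and $h\le H$.

THEOREM 1. *Let $H$ be any profile and let $\hat D$ be a domain.*

(i) *If $\int^\infty s^{1-l}h^{-m}(s)\,ds=\infty$, the process is recurrent in every $\hat D\subseteq D_H$.*

(ii) *If $\int^\infty s^{1-l}h^{-m}(s)\,ds<\infty$, the process is transient in every $\hat D\supseteq D_H$.*

*More precisely, the effective resistance in $D_H$ between the ball $B(0,h(0)/2)$ and infinity is comparable to $\int_0^\infty(s+h(s))^{1-l}h^{-m}(s)\,ds$, with constants depending only on $d$.*

Effective resistance means the reciprocal of the capacity (2.1). The next theorem identifies the slope condition under which (1.2) can be used.

THEOREM 2. (i) *Suppose that, for some $L\ge0$, either $H(s)-Ls$ is eventually nonincreasing or $H(s)+Ls$ is eventually nondecreasing. Then recurrence in $D_H$ is equivalent to (1.2).*

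(ii) *Let $\omega(s)\to\infty$. There is a $C^\infty$ profile, with $|H'(s)|\le\omega(s)$ for large $s$, for which the integral in (1.2) converges although the process is recurrent.*

REMARK. Part (i) covers all monotone profiles and all Lipschitz profiles. In particular, it contains the theorem of [16].

EXAMPLE 1 (*An oscillating profile*). Let $l\le2$ and $H(s)=1+s^3\sin^2s$. The integral in (1.2) converges. However, $1\le h\le2$, so the process is recurrent.

EXAMPLE 2 (*A cone with partitions*). Let $H(s)=1+s$, except that $H(2^k)=a_k\in(0,2^k]$ for $k\ge1$. On $[\frac34 2^k,\frac32 2^k]$, $h(s)$ is comparable to $a_k+|s-2^k|$. Hence the process is recurrent exactly when

$$
\sum_k2^{k(1-l)}a_k^{1-m}=\infty\quad(m\ge2),\qquad \sum_k2^{k(1-l)}\log(1+2^k/a_k)=\infty\quad(m=1).
$$

The integral in (1.2) does not depend on the $a_k$ at all.

We now turn to domains that are not described by a profile. Let $G$ be a closed subgroup of $O(d)$ preserving $D$; it may be trivial. Write $|E|$ for Lebesgue measure, and put

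$$
\delta(p)=\operatorname{dist}(p,\partial D),\qquad \varrho(p,q)=\min_{g\in G}|p-gq|,\qquad T(p,r)=\{q\in R^d:\varrho(p,q)<r\}.
$$

Thus $T(p,r)$ is a tube around the orbit of $p$. For $p\in D$, set

$$
T_\lambda(p)=T(p,\lambda\delta(p)),\qquad V(p)=|T_1(p)|,\qquad w(p)=\frac{\delta(p)}{V(p)}.
$$

All paths are locally rectifiable and lie in $D$ unless stated otherwise. A *ray* is an unbounded path defined on $[0,\infty)$. Its *resistance* is the arc length integral

$$
R(\gamma)=\int_\gamma w\,ds.
$$

The quasihyperbolic metric $k_D$ is the length metric with line element $ds/\delta$. The domain is *Gromov hyperbolic* if geodesic triangles in this metric are uniformly thin. Uniform domains, inner uniform domains and their quasiconformal images are examples [3]. We consider two classes.

*Class A.* The domain $D$ is Gromov hyperbolic and $G$ is trivial. Here $w$ is a constant multiple of $\delta^{1-d}$.

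*Class B.* The domain $D$ is invariant under $G=O(l)\times O(m)$. When $l=1$, we also allow $G=\{1\}\times O(m)$. The components of the meridian section $\{(a,b)\in R^2:(ae,be')\in D\}$ are finitely connected, where $e\in R^l$ and $e'\in R^m$ are fixed unit vectors.

For the groups in Class B, comparing a tube with products of spherical shells gives

$$
(1.4)\qquad w(x,z)\asymp\delta^{-1}(|x|+\delta)^{1-l}(|z|+\delta)^{1-m},\qquad \delta=\delta(x,z),
$$

with constants depending only on $d$.

ASSUMPTION D. Each bounded subset of $D$ is covered by finitely many connected open subsets of $D$ of diameter less than 1.

By compactness, this holds whenever $D$ is locally the region above a continuous graph. It requires no uniformity at infinity.

An *end* of $D$ is a sequence $E_1\supseteq E_2\supseteq\cdots$, where $E_j$ is a component of $D\cap\{|y|>j\}$. To handle uncountably many ends, we need the resistance that two rays have in common:

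$$
Q(\gamma,\gamma')=\int_{S(\gamma)\cap S(\gamma')}w^2(q)\,dq,\qquad S(\gamma)=\{q\in D:\gamma\text{ meets }T_{1/2}(q)\}.
$$

Fix $o\in D$ and let $\kappa(y)=k_D(Go,y)$. A path starting at $o$ is *minimal* if it is parametrized by quasihyperbolic length and $\kappa(\gamma(t))=t$ for all $t$. Let $\Gamma_*$ be the set of minimal rays. Sets of rays carry the topology of locally uniform convergence.

THEOREM 3. (i) *For any $D$ and $G$, the process is transient if some ray has finite resistance.*

*Now let $D$ belong to Class A or Class B and satisfy Assumption D.*

(ii) *If $D$ has at most countably many ends, the process is transient if and only if some ray has finite resistance.*

(iii) *With no restriction on the ends, the process is transient if and only if $\iint Q\,d\mu\,d\mu<\infty$ for some Borel probability measure $\mu$ on $\Gamma_*$.*

REMARK. Chen and Fukushima [6] proved transience for domains containing an unbounded uniform domain. Part (i), with $G$ trivial, asks only for one ray with $\int_\gamma\delta^{1-d}ds<\infty$.

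EXAMPLE 3. Neither finite connectivity nor countability can be dropped from (ii). Take $l=2$ and $m=1$. Let $D_1$ be $R^3$ with the circles $\{|x|=i,\ z=j\}$ removed, for all integers $i\ge1$ and $j$. Let $D_2$ be $R^3$ with the sets $\{|y|\ge2^n,\ \theta(y)\in2^{-n}\pi Z\}$, $n\ge1$, removed, where $\theta$ is the angle with the positive $z$-axis. Both satisfy Assumption D. The first has one end, and the second has a star-shaped meridian section.

In both domains $\delta$ is bounded, so $w(y)\ge c/(1+|y|)$ and every ray has infinite resistance. But both contain almost every half-line from the origin. The Cauchy–Schwarz inequality along these half-lines shows that a small ball about the origin has positive capacity (2.1), so both are transient.

Here is the intuition. For an invariant current, the tube $T_1(p)$ is a conductor of length about $\delta(p)$ and cross-section about $V(p)/\delta(p)$. Its resistance per unit length is therefore about $w(p)$. Sending current through the tubes along a ray gives transience when $R(\gamma)<\infty$. The difficulty is to show that the rest of $D$, which may have far greater volume, does not help. In $D_H$ the reason is that every route to infinity must cross the opening $\{|x|=t,\ |z|<H(t)\}$, where $t$ is a minimizer in (1.3), and this opening lies in $T_1((se,0))$.

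Several of our tools have a history. Chaining Whitney balls to bound capacity from below is standard; see, for instance, [12]. Separation by balls along a curve was introduced by Buckley and Koskela [5]. The use of the maximal function to control enlarged balls is the duality argument found in Bojarski [2]. Evans and Harris [8] reduced Neumann spectral problems on irregular domains to problems on trees, and Theorem 3(iii) is modeled on the energy criterion for trees in R. Lyons [15].

Section 2 contains general capacity estimates. Theorems 1 and 2 are proved in Section 3, without any use of quasihyperbolic geometry. Theorem 3 is proved in Section 4.

**2. Capacity estimates.** Let $U$ be a nonempty open set with compact closure in $D$. Call $u\in W^{1,2}(D)$ *admissible* if $u=1$ on $U$ and $u=0$ outside a bounded set. Put

$$
(2.1)\qquad \operatorname{Cap}(U)=\inf\Big\{\int_D|\nabla u|^2:u\text{ admissible}\Big\}.
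$$

LEMMA 1. *The process is recurrent if and only if $\operatorname{Cap}(U)=0$.*

PROOF. By [10], Theorem 1.6.3, recurrence is equivalent to the existence of $u_n\in W^{1,2}(D)$ with $u_n\to1$ a.e. and $\|\nabla u_n\|_2\to0$.

If admissible functions have energies tending to 0, then they tend to 1 in $L^2_{\rm loc}(D)$, by the Poincaré inequality and connectedness. A subsequence converges a.e.

Conversely, given $u_n$ as above, truncate so that $0\le u_n\le1$. Choose $\eta\in C_c^\infty(D)$ equal to 1 on $U$. The functions $u_n+\eta(1-u_n)$ equal 1 on $U$, and their energies tend to 0. Multiplying by cutoffs approximates each of them in $W^{1,2}(D)$ by admissible functions. □

Restricting admissible functions shows that recurrence passes to subdomains.

From now on $U=T_{1/2}(o)$, and we write $\operatorname{Cap}$ for its capacity. Averaging over $G$ preserves admissibility and does not increase energy, so invariant functions suffice in (2.1). In this section, $c$, $C$ and the constants in $\asymp$ depend only on $d$ and on the number $K$ introduced below. The mean of $f$ over $E$ is denoted by $\langle f\rangle_E$. We repeatedly use the fact that $\varrho$ is a pseudometric satisfying

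$$
|\delta(p)-\delta(q)|\le\varrho(p,q),\qquad \big||p|-|q|\big|\le\varrho(p,q)\le|p-q|.
$$

LEMMA 2. (a) *One has $|T(p,2r)|\le4^d|T(p,r)|$. For invariant $f\ge0$, one has $\langle f\rangle_{B(p,r)}\le4^d\langle f\rangle_{T(p,r)}$.*

(b) *If $\varrho(p,q)\le\frac34\delta(p)$, then $\delta(q)\asymp\delta(p)$, $V(q)\asymp V(p)$ and $w(q)\asymp w(p)$.*

(c) *For invariant $\psi\in L^2(R^d)$, the function $M\psi(q)=\sup_{r>0}\langle|\psi|\rangle_{T(q,r)}$ satisfies $\|M\psi\|_2\le C\|\psi\|_2$.*

PROOF. Choose a maximal subset $\{p_i\}$ of the orbit $Gp$ with mutual distances at least $2r$. The balls $B(p_i,r)$ are disjoint and lie in $T(p,r)$, and $f$ has the same integral over each. The balls $B(p_i,4r)$ cover $T(p,2r)$. This proves (a).

In (b), we have $\frac14\delta(p)\le\delta(q)\le\frac74\delta(p)$. Hence $T_1(q)\subseteq T_3(p)$ and $T_1(p)\subseteq T_7(q)$, and (a) applies.

By (a), the image of Lebesgue measure on the metric space $(R^d/G,\varrho)$ is doubling. Part (c) is the Hardy–Littlewood maximal theorem for doubling measures ([14], Theorem 2.2). □

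If $q\in T_{1/3}(p)$, then $\delta(q)>\frac23\delta(p)$. Consequently,

$$
(2.2)\qquad q\in T_{1/3}(p)\quad\Longrightarrow\quad p\in T_{1/2}(q).
$$

Let $\ell_\gamma(E)=\int_\gamma1_E\,ds$. Call $\gamma$ *efficient* if $\ell_\gamma(T_{1/2}(q))\le3\delta(q)$ for all $q\in D$.

LEMMA 3. *Every ray satisfies $Q(\gamma,\gamma)\le CR(\gamma)$. An efficient ray satisfies $Q(\gamma,\gamma)\asymp R(\gamma)$.*

PROOF. If $q\in S(\gamma)$, then $\gamma$ meets $T_{1/2}(q)$ and leaves $T_{3/4}(q)$, so $\ell_\gamma(T_{3/4}(q))\ge\delta(q)/4$. By Fubini's theorem,

$$
Q(\gamma,\gamma)\le4\int_D\frac{w(q)}{V(q)}\ell_\gamma(T_{3/4}(q))\,dq
=4\int_\gamma\int_{\{q:\,p\in T_{3/4}(q)\}}\frac{w(q)}{V(q)}\,dq\,ds(p).
$$

The inner integral is over a subset of $T_3(p)$, and by Lemma 2 it is at most $Cw(p)$. This proves the first claim. For efficient $\gamma$, Lemma 2 and (2.2) give

$$
R(\gamma)\le C\int_\gamma\int_{T_{1/3}(p)}\frac{w(q)}{V(q)}\,dq\,ds(p)
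\le C\int_{S(\gamma)}\frac{w(q)}{V(q)}\ell_\gamma(T_{1/2}(q))\,dq\le CQ(\gamma,\gamma).\qquad\square
$$

LEMMA 4. *If $u$ is admissible and invariant, and $\gamma$ is a ray from $o$, then*

$$
(2.3)\qquad 1\le C\int_{S(\gamma)}|\nabla u|\,w\,dq.
$$

PROOF. The function $\tilde u(y)=\langle u\rangle_{B(y,\delta(y)/4)}$ is continuous and invariant, and $\tilde u(o)=1$. Since $\delta(y)\le|y-o|+\delta(o)$, it vanishes for large $|y|$. Choose $t$ with $\tilde u(\gamma(t))=0$.

Let $\varepsilon=1/100$. Take a maximal set $P\subseteq\gamma([0,t])$ for which the tubes $T_\varepsilon(p)$, $p\in P$, are disjoint. It is finite, because $\gamma([0,t])$ is compact in $D$. For each $y\in\gamma([0,t])$ there is a $p\in P$ with $\varrho(y,p)<\varepsilon(\delta(y)+\delta(p))$, and hence $y\in T_{3\varepsilon}(p)$.

Put $B_p=B(p,\delta(p)/3)$. If $|y-p|<3\varepsilon\delta(p)$, then $B(y,\delta(y)/4)$ lies in $B_p$ and has comparable volume. The Poincaré inequality and Lemma 2 give

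$$
|\tilde u(y)-\langle u\rangle_{B_p}|\le C\delta(p)\langle|\nabla u|\rangle_{B_p}\le C\int_{T_{1/3}(p)}|\nabla u|\,w\,dq.
$$

By invariance this holds for all $y\in T_{3\varepsilon}(p)$. The values of $\tilde u$ on $\gamma([0,t])$ cover $[0,1]$, so

$$
1\le C\sum_{p\in P}\int_{T_{1/3}(p)}|\nabla u|\,w\,dq.
$$

These tubes lie in $S(\gamma)$ by (2.2). They also have bounded overlap. Indeed, if $q\in T_{1/3}(p)$, then $T_\varepsilon(p)\subseteq T_1(q)$ and $|T_\varepsilon(p)|\ge cV(q)$, which can happen for at most $C$ points of $P$. □

To estimate capacity from above, we use families of rays that no route to infinity can avoid.

DEFINITION. Let $K\ge1$. A set $\Gamma$ of rays from $o$ is a *$K$-skeleton* if it has the following property. Whenever $\sigma_n$ are paths from $o$ to points $y_n$ with $|y_n|\to\infty$, there are a ray $\gamma\in\Gamma$ and a subsequence such that, for each point $p$ of $\gamma$, all but finitely many paths of the subsequence meet $T_K(p)$.

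The next lemma is the main step.

LEMMA 5. *Let $\Gamma$ be a $K$-skeleton. If $0\le f\in L^2(D)$ and $\int_{S(\gamma)}fw\,dq\ge1$ for every $\gamma\in\Gamma$, then $\operatorname{Cap}\le C\|f\|_2^2$.*

PROOF. Put $\lambda=3K+2$ and $\chi(a)=\min\{1,(\lambda+2-a)^+\}$. Define the invariant function

$$
\phi(y)=\int_D\frac{f(q)}{V(q)}\,\chi\Big(\frac{\varrho(y,q)}{\delta(q)}\Big)\,dq,\qquad y\in D.
$$

Where the integrand is nonzero, $(\lambda+3)\delta(q)\ge\max\{\delta(y),|q|-|y|\}$. Also $V(q)\ge c\delta^d(q)$. So, for $y$ in a compact subset of $D$, the integrand is dominated by a fixed multiple of the integrable function $f(q)(1+|q|)^{-d}$. Thus $\phi$ is finite and continuous.

For invariant $\psi\ge0$ vanishing off $D$, Lemma 2 gives

$$
\int_D\phi\psi\le\int_D\frac{f(q)}{V(q)}\int_{T_{\lambda+2}(q)}\psi(y)\,dy\,dq\le C\int_Df\,M\psi\le C\|f\|_2\|\psi\|_2.
$$

Take $\psi=\phi1_F$, where $F$ runs through invariant compact sets exhausting $D$. This yields

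$$
(2.4)\qquad \|\phi\|_2\le C\|f\|_2.
$$

Let $v(y)$ be the infimum of $\int_\sigma\phi\,ds$ over paths $\sigma$ from $U$ to $y$. Then $v$ is locally Lipschitz, $v=0$ on $U$, and $|\nabla v|\le\phi$ a.e. We claim that

$$
(2.5)\qquad \liminf_{|y|\to\infty}v(y)\ge1.
$$

Otherwise there are paths $\sigma_n$ from $a_n\in U$ to $y_n$, with $|y_n|\to\infty$ and $\sup_n\int_{\sigma_n}\phi\,ds<1$. Applying elements of $G$, we may assume that $|a_n-o|<\delta(o)/2$. Prefix the segment $[o,a_n]$ to $\sigma_n$, and take the ray $\gamma$ and the subsequence that the skeleton property provides for these extended paths.

Let $p$ be a point of $\gamma$. If $[o,a_n]$ meets $T_K(p)$ at a point $y$, then $\delta(o)/2<\delta(y)\le(K+1)\delta(p)$, so $a_n\in T_{2K+1}(p)$. Hence $\sigma_n$ itself meets $T_{2K+1}(p)$ for all large $n$.

Now fix $q\in S(\gamma)$ and choose $p$ on $\gamma$ in $T_{1/2}(q)$. Since $\delta(p)\le\frac32\delta(q)$, we have $T_{2K+1}(p)\subseteq T_\lambda(q)$. For large $n$, the path $\sigma_n$ therefore meets $T_\lambda(q)$ and ends outside $T_{\lambda+1}(q)$. This forces $\ell_{\sigma_n}(T_{\lambda+1}(q))\ge\delta(q)$. By Fubini's theorem and Fatou's lemma,

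$$
\liminf_n\int_{\sigma_n}\phi\,ds\ge\liminf_n\int_D\frac{f(q)}{V(q)}\ell_{\sigma_n}(T_{\lambda+1}(q))\,dq\ge\int_{S(\gamma)}fw\,dq\ge1.
$$

This contradiction proves (2.5). Thus $u=(1-2v)^+$ is admissible. Its energy is at most $4\|\phi\|_2^2$, and (2.4) completes the proof. □

PROPOSITION 1. (a) *Every ray $\gamma$ from $o$ satisfies $1/\operatorname{Cap}\le CQ(\gamma,\gamma)$.*

(b) *If $\Gamma$ is a countable $K$-skeleton and $Q(\gamma,\gamma)=\infty$ for all $\gamma\in\Gamma$, then $\operatorname{Cap}=0$.*

(c) *If $\Gamma$ is a compact $K$-skeleton, then*

$$
\frac1{\operatorname{Cap}}\asymp I:=\inf_\mu\iint Q\,d\mu\,d\mu,
$$

*where $\mu$ ranges over the Borel probability measures on $\Gamma$, and both sides may be infinite.*

PROOF. Part (a) follows from (2.3) and the Cauchy–Schwarz inequality.

For (b), list the rays as $\gamma_1,\gamma_2,\ldots$ and fix $\varepsilon>0$. Since $w1_{S(\gamma_i)}\notin L^2$, there is an $f_i\ge0$ with $\|f_i\|_2\le\varepsilon2^{-i}$ and $\int_{S(\gamma_i)}f_iw\ge1$. Lemma 5, applied to $\sum_if_i$, gives $\operatorname{Cap}\le C\varepsilon^2$.

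For (c), note that $\{(\gamma,q):q\in S(\gamma)\}$ is open in $\Gamma\times D$. Set

$$
F_\mu(q)=w(q)\,\mu\{\gamma:q\in S(\gamma)\},
$$

so that $\|F_\mu\|_2^2=\iint Q\,d\mu\,d\mu$. Integrating (2.3) against $\mu$ gives $1\le C\int|\nabla u|F_\mu$. Hence $1/\operatorname{Cap}\le CI$, and in particular $I>0$.

For the reverse inequality we use Fan's minimax theorem [9] in the following form. If $X$ is compact and convex, $Y$ is convex, and $\Phi:X\times Y\to R$ is affine in each variable and lower semicontinuous in the first, then $\inf_X\sup_Y\Phi=\sup_Y\inf_X\Phi$.

Let $X$ be the probability measures on $\Gamma$, with the weak topology. Let $Y$ consist of the bounded $f\ge0$ with compact support in $D$ and $\|f\|_2\le1$. Put $\Phi(\mu,f)=\int fF_\mu$. For $f\in Y$, the map $\gamma\mapsto\int_{S(\gamma)}fw$ is bounded, and it is lower semicontinuous by Fatou's lemma. So the theorem applies. Since $\sup_Y\Phi(\mu,\cdot)=\|F_\mu\|_2$, we obtain

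$$
\sup_{f\in Y}\ \inf_{\gamma\in\Gamma}\int_{S(\gamma)}fw\,dq=I^{1/2}.
$$

For each $a\in(0,I^{1/2})$, Lemma 5 therefore applies to $f/a$ for some $f\in Y$. This gives $\operatorname{Cap}\le Ca^{-2}$. Let $a\uparrow I^{1/2}$. □

**3. Proofs of Theorems 1 and 2.**

PROOF OF THEOREM 1. Take $D=D_H$, $G=O(l)\times O(m)$ and $o=0$. Let $\gamma_0(s)=(se,0)$ for $s\ge0$, so that $\delta(\gamma_0(s))=h(s)$. If $\gamma_0(s)\in T_{1/2}(q)$, then $|s-|q||<\delta(q)/2$. Thus $\gamma_0$ is efficient.

We check that $\{\gamma_0\}$ is a 1-skeleton. Let $\sigma_n$ join 0 to $y_n=(x_n,z_n)$, with $|y_n|\to\infty$. Since $H$ is locally bounded, $|x_n|\to\infty$. Fix $s$, and let $t$ attain the minimum in (1.3). Once $|x_n|>t$, the path $\sigma_n$ contains a point $(x,z)$ with $|x|=t$. At that point $|z|<H(t)$, so

$$
\varrho((x,z),\gamma_0(s))^2=(t-s)^2+|z|^2<h^2(s).
$$

Hence $\sigma_n$ meets $T_1(\gamma_0(s))$, as required.

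Proposition 1(c), Lemma 3 and (1.4) now give

$$
\frac1{\operatorname{Cap}}\asymp Q(\gamma_0,\gamma_0)\asymp R(\gamma_0)\asymp\int_0^\infty(s+h(s))^{1-l}h^{-m}(s)\,ds.
$$

The function $h$ is continuous and positive, and $h(s)\le s+H(0)$. So the last integral is finite exactly when $\int^\infty s^{1-l}h^{-m}ds$ is finite. Lemma 1 and the monotonicity noted after it give (i) and (ii). □

PROOF OF THEOREM 2. (i) Since $h\le H$, it suffices to show that convergence of the integral in (1.2) implies convergence of the integral in Theorem 1. Suppose the monotonicity hypothesis holds on $[s_0,\infty)$, where $s_0\ge1$, and that

$$
\psi(t)=t^{(1-l)/2}H^{-m/2}(t)1_{[s_0,\infty)}(t)
$$

belongs to $L^2(R)$. The set where $h(s)\ge s/4$ contributes at most a multiple of $\int^\infty s^{1-d}ds$, which is finite.

Now let $s\ge2s_0$ and $r=h(s)<s/4$. A minimizer $t$ in (1.3) satisfies $|t-s|\le r$ and $H(t)\le r$. By hypothesis, $H\le(1+L)r$ on one of the intervals $[t,t+r]$ and $[t-r,t]$. Both lie in $[s-2r,s+2r]\subseteq[s/2,3s/2]$. Therefore

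$$
\frac1{4r}\int_{s-2r}^{s+2r}\psi\ge c(d,L)\,s^{(1-l)/2}h^{-m/2}(s).
$$

The left side is bounded by the one-dimensional Hardy–Littlewood maximal function of $\psi$ at $s$. That function is in $L^2$, so squaring and integrating proves (i).

(ii) Choose $s_k$, $k\ge2$, with $s_2\ge4$, $s_{k+1}\ge4s_k$ and $\omega\ge2^k$ on $[s_k/2,\infty)$. Define $\varepsilon_k\in(0,1)$ by

$$
\int_0^1(\varepsilon_k+v)^{-m}dv=s_k^{l-1}.
$$

On each of the disjoint intervals $J_k=[s_k/2,3s_k/2]$, put

$$
H_0(s)=\min\{1+s,\ \varepsilon_k+2^k|s-s_k|\}.
$$

Elsewhere put $H_0(s)=1+s$. The two definitions agree near the endpoints of $J_k$.

The associated function (1.3) satisfies $h_0(s)\le\varepsilon_k+|s-s_k|$. Hence $\int_{s_k-1}^{s_k}s^{1-l}h_0^{-m}ds\ge1$ for every $k$, and the integral in Theorem 1 diverges. On the other hand,

$$
\int_{J_k}s^{1-l}(\varepsilon_k+2^k|s-s_k|)^{-m}ds\le C2^{-k}\Big(1+s_k^{1-l}\int_1^{2^ks_k}v^{-m}dv\Big)\le C2^{-k}.
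$$

For $m=1$, the last step uses $l\ge2$ and $s_k\ge2^k$. Thus the integral in (1.2) converges for $H_0$.

Finally, round the three corners in each $J_k$ and flatten the graph near 0. This gives a smooth $H$ with $H_0/2\le H\le2H_0$, with $|H'|\le2^k$ on $J_k$, and with $H'=1$ at all other large $s$. Both integrals change by at most a factor $2^m$. □

**4. Proof of Theorem 3.** Part (i) follows from Proposition 1(a) and Lemmas 1 and 3, with $o$ chosen as the initial point of the ray.

For the other parts we use three known facts about a domain $\Omega\subsetneq R^n$, $n\ge2$.

(F1) The space $(\Omega,k_\Omega)$ is geodesic and has the Euclidean topology, and its closed balls are compact ([3], Proposition 2.8).

(F2) If $\Omega$ is Gromov hyperbolic, there is a $K\ge1$ such that, for every quasihyperbolic geodesic and every point $p$ on it, each path in $\Omega$ with the same endpoints meets $B(p,K\operatorname{dist}(p,\partial\Omega))$. This is the ball separation theorem of [3] and [1]; see also [13].

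(F3) A finitely connected proper subdomain of $R^2$ is Gromov hyperbolic. Indeed, by Koebe's theorem it is conformally equivalent to a plane domain bounded by finitely many disjoint circles and points. Such a domain is uniform, hence Gromov hyperbolic [3]. Conformal maps are bi-Lipschitz in the quasihyperbolic metrics, by the Koebe one-quarter theorem, and bi-Lipschitz homeomorphisms of geodesic spaces preserve Gromov hyperbolicity.

Assume from now on that $D$ is in Class A or Class B and satisfies Assumption D. The group $G$ acts by isometries of $k_D$. By (F1), every orbit is therefore reached by a minimal path.

Minimal paths are efficient. To see this, note that $|\kappa-\kappa(q)|\le1$ on $T_{1/2}(q)$. So a minimal path spends time at most 2 in that tube, and its Euclidean speed there is at most $\frac32\delta(q)$.

LEMMA 6. *There is a $K$ such that, if $\gamma$ is minimal and $s\le t$, then every path from $o$ to the orbit $G\gamma(t)$ meets $T_K(\gamma(s))$.*

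PROOF. In Class A this is (F2). In Class B, put $\iota(a,b)=(ae,be')$ and $\pi(x,z)=(|x|,|z|)$. If $G=\{1\}\times O(m)$, take $e=1$ and $\pi(x,z)=(x,|z|)$ instead. Then

$$
\iota\pi(y)\in Gy,\qquad \varrho(p,q)=|\pi(p)-\pi(q)|.
$$

Let $\Omega$ be the component of the meridian section $\iota^{-1}(D)$ containing the connected set $\pi(D)$. For $\zeta\in\Omega$, any point outside $D$ can be moved by $G$ into $\iota(R^2)$ without increasing its distance to $\iota\zeta$. Hence $\Omega\ne R^2$ and $\operatorname{dist}(\zeta,\partial\Omega)=\delta(\iota\zeta)$.

It follows that neither $\pi:D\to\Omega$ nor $\iota:\Omega\to D$ increases quasihyperbolic length. So $\pi\circ\gamma|_{[0,t]}$ has quasihyperbolic length at most $t$, while

$$
k_\Omega(\pi o,\pi\gamma(t))\ge k_D(\iota\pi o,\iota\pi\gamma(t))\ge\kappa(\gamma(t))=t.
$$

Thus $\pi\circ\gamma|_{[0,t]}$ is a geodesic of $\Omega$. A path from $o$ to $G\gamma(t)$ projects to a path in $\Omega$ with the same endpoints as this geodesic. Now apply (F3) and (F2). □

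LEMMA 7. *For each $N>|o|$ there is a $t_N$ such that, if $\gamma$ is minimal and $|\gamma(t)|>N+2$, then $|\gamma(s)|>N$ for $t_N<s\le t$.*

PROOF. Cover $D\cap\{|y|=N+2\}$ by finitely many connected open sets $A_i\subseteq D$ of diameter less than 1, each meeting the sphere. Join $o$ to each $A_i$ by a path, and let $F$ be the union of these paths. Then $\varepsilon=\min_F\delta>0$.

There is a path from $o$ to $\gamma(t)$ contained in $F\cup\{|y|>N+1\}$. Indeed, go along $F$ to a set $A_i$ containing the last point of $\gamma|_{[0,t]}$ on the sphere, move inside $A_i$ to that point, and then follow $\gamma$.

Suppose $p=\gamma(s)$, with $s\le t$ and $|p|\le N$. By Lemma 6, the path just constructed meets $T_K(p)$. If it does so in $F$, then $(K+1)\delta(p)\ge\varepsilon$. Otherwise $K\delta(p)\ge1$. So $p$ lies in a compact subset of $D$ that does not depend on $\gamma$. Since $s=\kappa(p)$, we may take $t_N$ to be any upper bound for $\kappa$ on that set. □

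*Proof of part* (iii). Let $\gamma_n:[0,b_n]\to D$ be minimal paths with $|\gamma_n(b_n)|\to\infty$. By (F1), $b_n\to\infty$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a minimal path $\gamma$ defined on $[0,\infty)$. Lemma 7 gives $|\gamma(s)|\ge N$ for $s>t_N$, so $\gamma\in\Gamma_*$. Applying this to long initial segments of members of $\Gamma_*$ shows that $\Gamma_*$ is compact. Lemma 7 also shows that every member of $\Gamma_*$ tends to infinity.

Now let $\sigma_n$ join $o$ to $y_n$, with $|y_n|\to\infty$. Choose minimal paths $\gamma_n$ ending at $g_ny_n$, where $g_n\in G$. Pass to a subsequence along which

$$
(4.1)\qquad \gamma_n\to\gamma\in\Gamma_*.
$$

For fixed $s$ and large $n$, Lemma 6 shows that $\sigma_n$ meets $T_K(\gamma_n(s))\subseteq T_{K+1}(\gamma(s))$. Thus $\Gamma_*$ is a compact $(K+1)$-skeleton. Proposition 1(c) and Lemma 1 prove (iii).

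*Proof of part* (ii). Every ray in $\Gamma_*$ tends to infinity and so determines an end. Form a countable set $\Gamma_0\subseteq\Gamma_*$ by selecting one ray for each end that arises. We claim that $\Gamma_0$ is a $K$-skeleton.

Let $\sigma_n$, $\gamma_n$ and $\gamma$ be as in (4.1), and let $\gamma'\in\Gamma_0$ determine the same end $(E_j)$ as $\gamma$. Fix $p=\gamma'(s)$. Choose $j>|o|$ with $T_K(p)\subseteq\{|y|\le j\}$. Then choose $t>\max\{s,t_j\}$ with $\gamma(t),\gamma'(t)\in E_j$.

For large $n$ we have $\gamma_n(t)\in E_j$ and $|y_n|>j+2$. By Lemma 7, $\gamma_n$ remains in $E_j$ after time $t$, so $g_ny_n\in E_j$. We can therefore continue $\sigma_n$ inside $g_n^{-1}E_j$ to the point $g_n^{-1}\gamma'(t)$. By Lemma 6, the continued path meets $T_K(p)$. The added portion lies in $\{|y|>j\}$, so $\sigma_n$ itself meets $T_K(p)$. This proves the claim.

Suppose that every ray has infinite resistance. The rays in $\Gamma_0$ are efficient, so Lemma 3 gives $Q(\gamma,\gamma)=\infty$ for all of them. Proposition 1(b) and Lemma 1 give recurrence. The converse is part (i). □

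## REFERENCES

[1] BALOGH, Z. M. and BUCKLEY, S. M. (2003). Geometric characterizations of Gromov hyperbolicity. *Invent. Math.* **153** 261–301.

[2] BOJARSKI, B. (1988). Remarks on Sobolev imbedding inequalities. In *Complex Analysis, Joensuu 1987. Lecture Notes in Math.* **1351** 52–68. Springer, Berlin.

[3] BONK, M., HEINONEN, J. and KOSKELA, P. (2001). Uniformizing Gromov hyperbolic spaces. *Astérisque* **270**.

[4] BREŠAR, M., MIJATOVIĆ, A. and WADE, A. (2023). Brownian motion with asymptotically normal reflection in unbounded domains: From transience to stability. arXiv:2303.06916.

[5] BUCKLEY, S. and KOSKELA, P. (1995). Sobolev–Poincaré implies John. *Math. Res. Lett.* **2** 577–593.

[6] CHEN, Z.-Q. and FUKUSHIMA, M. (2009). On unique extension of time changed reflecting Brownian motions. *Ann. Inst. H. Poincaré Probab. Statist.* **45** 864–875.

[7] DE LIMA, L. L. (2016). Recurrence and transience for normally reflected Brownian motion in warped product manifolds. arXiv:1607.05646.

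[8] EVANS, W. D. and HARRIS, D. J. (1993). Fractals, trees and the Neumann Laplacian. *Math. Ann.* **296** 493–527.

[9] FAN, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

[10] FUKUSHIMA, M., OSHIMA, Y. and TAKEDA, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. de Gruyter, Berlin.

[11] GRIGOR'YAN, A. (1999). Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. *Bull. Amer. Math. Soc.* **36** 135–249.

[12] GUO, C.-Y. (2014). Sharp capacity estimates in $s$-John domains. arXiv:1412.2468.

[13] GUO, C.-Y., HUANG, M. and WANG, X. (2025). Gromov hyperbolicity III: An improved geometric characterization and its applications. arXiv:2509.10403.

[14] HEINONEN, J. (2001). *Lectures on Analysis on Metric Spaces*. Springer, New York.

[15] LYONS, R. (1990). Random walks and percolation on trees. *Ann. Probab.* **18** 931–958.

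[16] PINSKY, R. G. (2009). Transcience/recurrence for normally reflected Brownian motion in unbounded domains. *Ann. Probab.* **37** 676–686.
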